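# Sharp collapse threshold for bright envelope solitons on a finite background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional nonlinear Schrödinger equation with defocusing cubic and focusing quintic terms, which arises in light–plasma interaction, is considered on an arbitrary modulationally stable background. For all solutions with energy below that of the standing bright soliton, it is proved that the initial peak intensity decides between global existence and collapse. A field whose peak is lower than the soliton's exists for all times, and a field whose peak is higher collapses in finite time. No symmetry, no decay beyond finite energy and no smallness of the quintic term are assumed. In particular, raising the soliton by an arbitrarily small amount makes it collapse, on every such background.

## I. INTRODUCTION

Solitons of the cubic-quintic nonlinear Schrödinger equation (NLSE) on a background of constant intensity have been studied extensively. When the cubic term is defocusing and the quintic term is focusing, dark solitons coexist with bright solitons on a pedestal, also called antidark solitons [1]. Shukla, Fedele, Onorato and Tsintsadze [2] derived this equation for light coupled to ion density perturbations, and concluded from simulations that the standing bright soliton is stable. Later theory gives the opposite answer. The orbital stability of travelling waves is governed by the slope of the momentum as a function of the speed [3,4], and nonvanishing standing waves are orbitally unstable [5,6].

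These results do not say what becomes of a perturbed soliton. Crosta, Fratalocchi and Trillo [7] observed several modes of decay numerically, noted that blow-up had been conjectured, and left the role of collapse for further investigation.

For fields vanishing at infinity, collapse follows from virial identities [8–10]. Yang [11] recently removed the assumptions of symmetry and finite variance for the three-dimensional cubic NLSE, and other powers are treated in [12]. These arguments use the finiteness of the mass. On a background the mass is infinite and the renormalized variance has no sign. In that setting global existence is known when the quintic term is absent or defocusing [13], but I know of no sharp collapse criterion when it is focusing.

In this paper such a criterion is proved, in the whole energy space and for every modulationally stable background. The proof uses the potential well of Payne and Sattinger [14] and Levine's concavity method [15]. From Yang [11] it takes the idea of building a virial multiplier by averaging slope-constrained projections, together with their description by envelopes and triangular averages. Here the projections act on particle positions, as in sticky-particle dynamics [16]. Yang absorbs the errors of his averaging by mass-supercriticality, which the quintic term does not provide. The main new ingredient is an averaging for which the errors have a sign, and which gives an inequality that is sharp at the soliton.

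## II. BASIC EQUATIONS

We start from Eq. (21) of Ref. [2],
$$
i\Phi_s+\tfrac12\Phi_{\eta\eta}-\left(q_1|\Phi|^2+q_2|\Phi|^4\right)\Phi=0,\qquad q_1>0>q_2. \tag{1}
$$
In the plasma problem $q_1=(\mu-1)/2$ and $q_2=-\mu/2$, with $\mu>1$. We take any background intensity in the modulationally stable range $0<I<q_1/(2|q_2|)$, and put
$$
\Phi=\sqrt I\,e^{-i(q_1I+q_2I^2)s}\,u(t,x),\qquad x=\frac{\eta}{\Delta},\qquad t=\frac{s}{2\Delta^2},\qquad \Delta^2=\frac{3}{8|q_2|I^2}.
$$
Then
$$
iu_t+u_{xx}=\tfrac14\dot V(|u|^2)\,u,\qquad V(\rho)=\alpha(\rho-1)^2-(\rho-1)^3, \tag{2}
$$
where $\alpha=3q_1/(2|q_2|I)-3$ is an arbitrary positive number. A dot denotes the derivative with respect to the density.

The energy is
$$
E=\int\left[4|u_x|^2+V(|u|^2)\right]dx, \tag{3}
$$
and the energy space $\mathcal E$ consists of all $u$ with $u_x\in L^2$ and $|u|^2-1\in L^2$. We use the standard local theory [6,17]. Each $u_0\in\mathcal E$ has a unique maximal solution on an interval $(t_-,t_+)$, with $u-u_0$ continuous in $H^1$ and $E$ conserved. At a finite endpoint, $\|u\|_\infty+\|u_x\|_2\to\infty$. By Gronwall's inequality $\|u\|_\infty$ is then unbounded, and we say that the solution *collapses*.

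The density $\rho=|u|^2$ and the current $J=2\,\mathrm{Im}(\bar uu_x)$ satisfy, as distributions,
$$
\rho_t+J_x=0,\qquad J_t+\Sigma_x=0,\qquad \Sigma=4|u_x|^2-\rho_{xx}+\tfrac12P(\rho), \tag{4}
$$
where $P=\rho\dot V-V$.

For a smooth positive density we introduce the mass coordinate, $dm=\rho\,dx$, and write
$$
v(\rho)=\frac{V(\rho)}{\rho}=\alpha F_2(\rho)-F_3(\rho),\qquad F_k(\rho)=\frac{(\rho-1)^k}{\rho}.
$$
The static parts of the energy and of the stress are
$$
\mathcal U=\int\Big[\frac{\rho_x^2}{\rho}+V\Big]dx=\int\left[\rho_m^2+v(\rho)\right]dm,\qquad
\Sigma_0=\frac{\rho_x^2}{\rho}-\rho_{xx}+\frac P2=\rho^2\Big[\frac{\dot v}{2}-\rho_{mm}\Big]. \tag{5}
$$
For any positive function $n$ with $n-1\in H^1(\mathbb R)$ we likewise set $U[n]=\int[(n')^2+v(n)]$.

## III. ENVELOPE SOLITONS AND THE COLLAPSE THRESHOLD

The standing bright soliton solves $\rho_x^2=\rho V(\rho)$. It is $Q=\sqrt{1+W}$, with
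$$
W(x)=\frac{2\alpha}{1-\alpha+(1+\alpha)\cosh(\sqrt\alpha\,x)}. \tag{6}
$$
Its peak intensity is $1+\alpha$ and its energy is
$$
E_*=4\int_1^{1+\alpha}\sqrt{v(\rho)}\,d\rho. \tag{7}
$$

For densities in $[0,1+\alpha]$ we have $V\ge0$. The integrands of $E$ and $U$ are then at least $4\big||u|_x\big|\sqrt V$ and $2|n'|\sqrt v$, respectively. Integrating on both sides of the peak gives the barrier
$$
\sup|u|^2=1+\alpha\ \Rightarrow\ E\ge E_*,\qquad\quad \sup n=1+\alpha\ \Rightarrow\ U[n]\ge E_*. \tag{8}
$$

**Theorem.** *Let $\alpha>0$, and let $u_0\in\mathcal E$ have energy $E<E_*$. Exactly one of the following cases occurs.*

*(a) $\sup|u_0|^2<1+\alpha$. The solution is global, and $\sup|u(t)|^2<1+\alpha$ for all $t$.*

*(b) $\sup|u_0|^2>1+\alpha$. The solution collapses in finite time, both forward and backward.*

By (8), the continuous function $t\mapsto\sup|u(t)|^2$ never equals $1+\alpha$. This proves (a), and shows that in case (b) the peak stays above $1+\alpha$. The collapse is proved in Sec. IV. Every field of negative energy belongs to case (b).

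**Corollary.** *Let $u_0=\sqrt{1+\theta W}$. The solution is global for $0<\theta\le1$ and collapses in finite time for every $\theta>1$. Hence collapsing data lie arbitrarily close to $Q$ in $H^1$.*

*Proof.* The energy of these data satisfies
$$
\frac1{\theta^2}\frac{dE}{d\theta}=\int\left[\frac{(2+\theta W)W_x^2}{\theta(1+\theta W)^2}+\frac{2\alpha W^2}{\theta}-3W^3\right]dx .
$$
The right side is strictly decreasing in $\theta$. It vanishes at $\theta=1$, because $Q$ is a critical point of $E$. Thus $E<E_*$ for $\theta\neq1$, and the theorem applies. For $\theta=1$ the solution is stationary. ∎

The soliton simulated in Ref. [2] has $I=3(\mu-1)/(8\mu)$. For every $\mu>1$ this gives $\alpha=1$, $W=\operatorname{sech}x$ and $E_*=4-\pi$. The initial field $\Phi=\{I[1+\theta\operatorname{sech}(\eta/\Delta)]\}^{1/2}$ therefore collapses for all $\theta>1$. One unit of $t$ corresponds to $s=32\mu/[3(\mu-1)^2]$, which is about $1200$ for the value $\mu=1.1$ used there. This long scale may explain the apparent stability.

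## IV. ANALYSIS OF THE COLLAPSE

We construct a functional $\mathcal D\ge0$ which, along a smoothed solution, is uniformly convex in time and satisfies $\mathcal D\mathcal D_{tt}\ge c\,\mathcal D_t^2$, with
$$
c=\tfrac{25}{24}.
$$
Subsections A–C concern a fixed time. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dm)$, and $C$ denotes constants depending only on $\alpha$.

### A. The virial multiplier

Let $X(m)$ be the position of the particle with mass coordinate $m$. We assume that $\rho=1/X_m$ is smooth and positive, with $\rho-1\in H^3$.

Finite energy does not imply $X-m\in L^2$. We therefore measure displacements from a smooth increasing reference $y(m)$, chosen in Subsection D, such that
$$
Y=X-y\in L^2(dm).
$$
A prime denotes $d/dy$, and
$$
\xi=\frac{dm}{dy},\qquad \beta=\|\xi-1\|_{H^3(dy)},\qquad n=\frac\rho\xi=\frac1{X'},\qquad w=n-1 .
$$
The number $\beta$ will be small. In particular we assume $\beta\le1$ and $\sup y_m\le2\inf y_m$.

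The set $\mathcal C=\{Z\in L^2(dm):\ y+Z\text{ is nondecreasing}\}$ is closed and convex, and contains $0$ and $Y$. Let $\Pi_\sigma$ be the nearest-point projection onto $(1-\sigma)\mathcal C$, and let $d_\sigma=\|Y-\Pi_\sigma Y\|^2$. Define
$$
\mathcal D=\tfrac13\|Y\|^2-c\int_0^{4/5}d_\sigma\,d\sigma,\qquad
\phi=Y-2c\int_0^{4/5}\Pi_\sigma Y\,d\sigma. \tag{9}
$$
The gradient of $d_\sigma$ with respect to $Y$ is $2(Y-\Pi_\sigma Y)$. Hence the gradient of $\mathcal D$ is $-\phi$.

Differentiating $d_\sigma=(1-\sigma)^2\operatorname{dist}^2\big(Y/(1-\sigma),\mathcal C\big)$ gives $(1-\sigma)\partial_\sigma d_\sigma=2\langle Y-\Pi_\sigma Y,\Pi_\sigma Y\rangle$. Thus
$$
\|\Pi_\sigma Y\|^2=\|Y\|^2-d_\sigma-(1-\sigma)\partial_\sigma d_\sigma .
$$
Put $\omega=c\,[1-\frac1{25}(1-\sigma)^{-2}]$. Then $\omega(4/5)=0$, $\int_0^{4/5}\omega=2/3$ and $2\omega-(1-\sigma)\omega_\sigma=2c$. Since $d_0=0$, integration by parts yields
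$$
\mathcal D=\tfrac12\int_0^{4/5}\omega\,\|\Pi_\sigma Y\|^2\,d\sigma,\qquad 0\le\omega\le1. \tag{10}
$$

To compute $\phi_m$ we adapt the envelope construction of Ref. [11]. Set
$$
M(m,l)=\frac{\int_m^l(l-\tau)X_m(\tau)\,d\tau}{\int_m^l(l-\tau)\,y_m(\tau)\,d\tau},\qquad
T(m)=\min\Big\{\tfrac45,\ \inf_lM(m,l)\Big\}, \tag{11}
$$
with $M(m,m)=1/n$. For fixed $l-m$, $M$ is a ratio of averages of translates of $X_m$ and $y_m$. Its first two derivatives are therefore bounded uniformly in $l-m$. It follows that $T$ is Lipschitz and semiconcave: $T''$ is a measure with nonpositive singular part. Also $0<\inf T$ and $T\le1/n$. Since $X_m-y_m\in H^1$, we have $M\to1$ as $|m|+|l|\to\infty$, so the set $S=\{T<4/5\}$ is bounded.

We put
$$
\zeta=Tn\in(0,1],\qquad r=c\,(2\zeta-\zeta^2),\qquad f=n-r .
$$

**Lemma 1.** *We have*
$$
\rho\,\phi_m=1-\frac rn,\qquad\quad \int_{\{T<\sigma\}}\Big(\frac1n-\sigma\Big)dy=0\quad\big(0<\sigma\le\tfrac45\big). \tag{12}
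$$
*Moreover, let $a=\zeta'/T$, $b=-nT'/T$ and $h=2cT(1-\zeta)$, so that $n'=a+b$ and $r'=ha$. The compactly supported function $\Gamma=-\frac{2c}3(1-\zeta)^2b$ satisfies, in the sense of measures,*
$$
n'r'-\Gamma'\ \ge\ H:=h\Big[a^2+\frac{1-\zeta}{3\zeta}\,b^2\Big]\ \ge\ \frac{\Gamma^2}{n}. \tag{13}
$$

*Proof.* Let $\Psi_m=X-\sigma y$, and let $\check\Psi$ be the convex envelope of $\Psi$. By Taylor's formula, the tangent to $\Psi$ at $m$ lies below $\Psi$ exactly when $T(m)\ge\sigma$. Thus $\check\Psi=\Psi$ on $\{T\ge\sigma\}$. On each component of $\{T<\sigma\}$, $\check\Psi$ is affine and tangent to $\Psi$ at both ends. Consequently $\check\Psi_m$ is Lipschitz, and almost everywhere
$$
\check\Psi_{mm}=(X_m-\sigma y_m)\,\mathbf 1_{\{T\ge\sigma\}} .
$$
The function $Z_*=\check\Psi_m-(1-\sigma)y$ belongs to $(1-\sigma)\mathcal C$. For any $Z$ in that set, integration by parts gives
$$
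\langle Y-Z_*,Z-Z_*\rangle=-\int(\Psi-\check\Psi)\,d\big[Z+(1-\sigma)y\big]\le0 .
$$
Hence $Z_*=\Pi_\sigma Y$. Inserting this in (9) gives $\phi_m=X_m-c(2TX_m-T^2y_m)$, which is the first identity in (12). The second is $\int(\Psi-\check\Psi)_{mm}\,dm=0$.

Next let $\delta=1/n-T=(1-\zeta)/n$. Consider a point of $S$ where $\delta>0$ and $T$ is twice differentiable. The infimum in (11) is attained there at some $l\ne m$. Keeping $l$ fixed, and calling the denominator $N$, we find
$$
M'=k\Big(\frac1n-M\Big),\qquad k=\frac{m-l}{N},\qquad k_m=\frac{N-(m-l)^2y_m}{N^2}\le0,
$$
because $N\le\frac12(m-l)^2\sup y_m$. Since $M$ touches $T$ from above, $T'=k\delta$ and $T''\le M''\le k\delta'$. Thus $(T'/\delta)'\le0$ almost everywhere on $\{\delta>0\}$. Outside $S$ this holds because $T'=T''=0$ almost everywhere.

On $\{\delta>0\}$ we have $\Gamma=\frac{2c}3\,(T'/\delta)\,(1-\zeta)^3/T$. Hence, almost everywhere on that set,
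$$
\Gamma'\le\frac{2c}3\,\frac{T'}\delta\Big[\frac{(1-\zeta)^3}{T}\Big]'=h\Big[ab-\frac{1-\zeta}{3\zeta}b^2\Big].
$$
On $\{\delta=0\}$ both $\Gamma'$ and $h$ vanish almost everywhere. The singular part of $\Gamma'$ is a nonnegative multiple of that of $T''$. This proves the first inequality in (13). The second follows from $nH\ge\frac{2c}3(1-\zeta)^2b^2$. ∎

### B. A comparison inequality

Define
$$
R=\int\left[n'r'+v(n)-\tfrac12\dot v(n)f\right]dy,\qquad \Omega=S\cup\{|w|\ge\tfrac18\}.
$$

**Lemma 2.** *For $0\le\lambda\le1$, the function $n_\lambda=\max\{1,\ \lambda n+(1-\lambda)r\}$ satisfies*
$$
U[n_\lambda]\le\lambda^2\,U[n]+(1-\lambda^2)R. \tag{14}
$$

*Proof.* Put $\kappa=1-\lambda$ and $\gamma=(1-\lambda^2)/2=\kappa-\kappa^2/2$, so that $n_\lambda=\max\{1,n-\kappa f\}$. Since $\zeta\le\min\{1,4n/5\}$,
$$
f\ge\tfrac23nw\quad(n\le\tfrac54),\qquad f\ge w-\tfrac1{24}\quad(n\ge\tfrac54). \tag{15}
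$$
In particular $r\le1$, and so $n_\lambda=1$, wherever $n\le1$. Outside $S$ we have $n\le5/4$ and $f=\frac23nw$, so all the integrals converge. We prove (14) separately for the three terms of $U$.

*(i) The gradient term.* By (13), $\int n'r'\ge\int H$. Therefore
$$
\int\left[\lambda^2n'^2+(1-\lambda^2)n'r'\right]dy\ \ge\ \int\left[\lambda^2n'^2+2\lambda\kappa\,n'r'+\kappa^2H\right]dy .
$$
If $n\ge1$, then $h=2c\zeta(1-\zeta)/n<1$, so $H\ge r'^2$. If $n'r'<0$, then $|b|>|a|$, and
$$
h\le\tfrac53(1-\zeta)\le1+\frac{1-\zeta}{3\zeta}
$$
because $5\zeta^2-3\zeta+1>0$. Again $H\ge r'^2$. In both cases the integrand on the right is at least $(\lambda n'+\kappa r')^2$. In the remaining case it is nonnegative and $n_\lambda'=0$. The right side is thus at least $\int (n_\lambda')^2$.

*(ii) The term $F_3$.* We have
$$
\tfrac12\dot F_3f-F_3=\frac{w^2(2n+1)}{2n^2}\Big[f-\frac{2nw}{2n+1}\Big]\ge0. \tag{16}
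$$
Indeed, by (15) the bracket is at least $4nw^2/[3(2n+1)]$ for $n\le5/4$, and at least $\frac1{14}-\frac1{24}$ for $n\ge5/4$.

We claim that $F_3(n_\lambda)\ge F_3-\gamma\dot F_3f$. For $w\le0$, (16) bounds the right side by $\lambda^2F_3\le0=F_3(n_\lambda)$. For $w>0$, put $p=\dot F_3f/(2F_3)\ge1$. The function $n\,(1-1/n)_+^{3/2}$ is convex and equals $\sqrt{F_3}$ for $n\ge1$. Its tangent-line bound gives
$$
F_3(n_\lambda)\ge F_3\,(1-\kappa p)_+^2\ge F_3\,(1-2\gamma p),
$$
which is the claim. The last step uses $p^2\ge p$ if $\kappa p\le1$, and $2\gamma\ge\kappa$ otherwise.

*(iii) The term $F_2$.* We must show that $\int F_2(n_\lambda)\le\int(F_2-\gamma\dot F_2f)$. Put $z=(n+1)f/(2n)$, so that $\dot F_2f=2wz/n$.

For $w\le0$, (15) gives $z\ge2w/3$. Hence $F_2-\gamma\dot F_2f\ge F_2/3\ge0=F_2(n_\lambda)$.

For $w>0$, the concavity of $(n-1)/\sqrt n$ gives $F_2(n_\lambda)\le(w-\kappa z)^2/n$. Hence
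$$
F_2-\gamma\dot F_2f-F_2(n_\lambda)\ge\kappa^2\,\frac{z(w-z)}{n}.
$$
It remains to prove the Hardy-type inequality
$$
\int_{\{w>0\}}z(w-z)\,\frac{dy}{n}\ge0. \tag{17}
$$

Let $g=1-T\in[\frac15,1)$, and define
$$
A=\int_T^{4/5}2c(1-\sigma)\,d\sigma=c\big(g^2-\tfrac1{25}\big),\qquad
\chi=\int_T^{4/5}\frac{1-\sigma}{\sigma}\,2c(1-\sigma)\,d\sigma .
$$
Multiplying the second identity in (12) by $-2c(1-\sigma)/\sigma$ and integrating in $\sigma$ gives
$$
\int(Aw-\chi)\,\frac{dy}{n}=0. \tag{18}
$$
The mean of $1-\sigma$ with respect to the weight $(1-\sigma)\,d\sigma$ on $[T,4/5]$ is at least $2g/3$. By Jensen's inequality, $\chi\ge2gA/(3-2g)$.

Now $f/n=A+cT^2w\le1-cT$ and $z=(1+w/2)f/n$. For $w>0$ it follows that $0\le z-A\le Bw$, where
$$
B=cT^2+\frac{1-cT}2>0,\qquad 1-B=\frac c2\Big[g(3-2g)-\frac1{25}\Big]>0 .
$$
Since $g^2\le g(3-2g)$, we have $A/(1-B)\le2g/(3-2g)$. The Cauchy–Schwarz inequality then gives
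$$
z^2\le\frac{(z-A)^2}{B}+\frac{A^2}{1-B}\le(z-A)w+\chi .
$$
Thus $z(w-z)\ge Aw-\chi$ where $w>0$, while $Aw-\chi\le0$ elsewhere. Now (17) follows from (18). ∎

**Lemma 3.** *We have*
$$
\int H\,dy\le\int n'r'\,dy\le R,\qquad \int F_2(n)\,dy+\int_\Omega\Big(n+\frac1n\Big)dy\le CR. \tag{19}
$$
*If $U[n]\le E_*$ and $\sup n>1+\alpha$, then $R\ge E_*$.*

*Proof.* Write
$$
R=\int n'r'\,dy+\alpha\int\frac{w(w-z)}n\,dy+\int\big(\tfrac12\dot F_3f-F_3\big)dy. \tag{20}
$$
The first and third integrals are nonnegative, by (13) and (16). By step (iii) and (17), the second is at least
$$
\tfrac13\int_{\{w\le0\}}F_2\,dy+\int_{\{w>0\}}\frac{(w-z)^2}{n}\,dy .
$$
This proves the first part of (19).

At points outside $S$ with $w>0$ we have $z=(n+1)w/3\le3w/4$. So the second integral in (20) controls $\int F_2$ over $\{w\le0\}$ and over the complement of $S$. The bounds on the bracket in (16) show that the third integral controls $\int F_2$ over $\{w\ge1/8\}$. Finally, $1/n-4/5$ exceeds $4/45$ where $w<1/8$, and exceeds $-4/5$ everywhere. Hence (12) with $\sigma=4/5$ gives $|S|\le10\,|\{w\ge1/8\}|\le CR$. Since $n+1/n=2+F_2$, these bounds prove the second part of (19).

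For the last assertion, suppose first that $\sup r\le1+\alpha$. Then $\sup n_\lambda=1+\alpha$ for some $\lambda<1$. By (8) and (14), $E_*\le\lambda^2E_*+(1-\lambda^2)R$, so $R\ge E_*$.

If instead $\sup r>1+\alpha$, we drop the third integral in (20) and use steps (i) and (iii) with $\lambda=0$:
$$
R\ge\int\left[(n_0')^2+\alpha F_2(n_0)\right]dy\ge4\int_1^{1+\alpha}\sqrt{\alpha F_2(\rho)}\,d\rho\ge E_* .\qquad\blacksquare
$$

### C. Influence of the reference configuration

The quantity that enters the dynamics is $\mathcal R=\mathcal U-\int\phi_m\Sigma_0\,dm$. When $\xi\equiv1$ we have $\mathcal R=R$ and $\mathcal U=U[n]$. We now show that the corrections are small.

**Lemma 4.** *We have $|\mathcal R-R|\le C\beta(1+R)$. For each $E_0<E_*$ there is $\beta_0=\beta_0(\alpha,E_0)>0$ such that $\beta\le\beta_0$, $\mathcal U\le E_0$ and $\sup\rho>1+\alpha$ imply $R\ge E_*$.*

*Proof.* By (12), $\rho^2\phi_m=\rho-\xi r$. Put $L(n,r)=v(n)-\frac12\dot v(n)(n-r)$. Integration by parts gives
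$$
\mathcal R=\int\left[\xi^{-1}(\xi n)'(\xi r)'+\xi L(\xi n,\xi r)\right]dy,
$$
and hence
$$
\mathcal R-R=\int(\xi-1)n'r'\,dy+\int\Big[\frac{\xi'^2}{\xi}nr-\xi''(nr-1)+\xi L(\xi n,\xi r)-L(n,r)\Big]dy. \tag{21}
$$

By (13) and (19), $n'r'-\Gamma'$ is a positive measure of mass at most $R$. The modulus of the first integral is therefore at most
$$
C\beta R+\int|\xi'\Gamma|\le C\beta R+\Big(\int\xi'^2n\Big)^{1/2}R^{1/2}\le C\beta(1+R).
$$

The terms in $n^2$ cancel in $L$, which is a linear combination of $n$, $1$, $1/n$, $rn$, $r$ and $r/n^2$. Since $r\le\min\{c,5n/3\}$, the second integrand in (21) is bounded on $\Omega$ by $C\beta(n+1/n)$. Outside $\Omega$ we have $|w|<1/8$ and $|r-1|\le C|w|$. Since $L$ vanishes with its gradient at $(1,1)$, the integrand there is bounded by
$$
C\big(|\xi-1|+|\xi''|\big)\big(|w|+|\xi-1|\big)+C\xi'^2 .
$$
The first assertion now follows from (19).

For the second, suppose that $R<E_*$. By (19), $\int(\rho-1)^2dx=\int(\xi n-1)^2\,dy/n\le C$. Let $\rho_{\max}=\sup\rho$. From $\mathcal U\le E_*$ we get $\int\rho_x^2/\rho\,dx\le C\rho_{\max}$, and so, by the Cauchy–Schwarz inequality,
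$$
\int_1^{\rho_{\max}}\frac{\rho-1}{\sqrt\rho}\,d\rho\le C\rho_{\max}^{1/2}.
$$
Hence $\rho_{\max}\le C$ and $\int\rho_m^2\,dm\le C$. With these bounds, the same splitting into $\Omega$ and its complement gives
$$
\big|U[\xi^\vartheta n]-\mathcal U\big|\le C\beta,\qquad 0\le\vartheta\le1 .
$$
For $C\beta<E_*-E_0$ all these energies are below $E_*$, so by (8) $\sup(\xi^\vartheta n)$ never equals $1+\alpha$. It exceeds $1+\alpha$ at $\vartheta=1$, and hence also at $\vartheta=0$. Lemma 3 then gives $R\ge E_*$, a contradiction. ∎

### D. Collapse in finite time

Let $u$ be as in case (b), and put $\Lambda=E_*-E>0$. We bound an arbitrary $t_1\in(0,t_+)$ by a constant depending only on $u_0$ and $\alpha$.

*Smoothing.* The field may have zeros and is only locally in $H^1$. We therefore apply the heat semigroup $G_\varepsilon=e^{\varepsilon\partial_x^2}$, $0<\varepsilon\le1$, to the conservation laws (4). From now on,
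$$
\rho=G_\varepsilon|u|^2,\qquad J=2G_\varepsilon\,\mathrm{Im}(\bar uu_x).
$$
On $[0,t_1]$ the functions $\rho-1$ and $J$ are $C^1$ in time with values in every $H^k$, and $\rho$ has a positive lower bound. Since $\rho_x+iJ=2G_\varepsilon(\bar uu_x)$, the Cauchy–Schwarz inequality gives
$$
\nu:=4G_\varepsilon|u_x|^2-\frac{\rho_x^2+J^2}{\rho}\ge0 .
$$

Let $X(t,\cdot)$ be the inverse of the mass function
$$
m(t,x)=G_\varepsilon\Big(\int_0^x|u_0|^2\Big)-\int_0^tJ\,dt .
$$
The smoothed equations (4) become
$$
X_t=\frac J\rho,\qquad X_{tt}=-\partial_m(\Sigma_0+\nu+e),\qquad e=\tfrac12\big[G_\varepsilon P(|u|^2)-P(\rho)\big]. \tag{22}
$$
Write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly on $[0,t_1]$. Since $|u|^2-1$ is continuous in $H^1$, we have $\|\rho-|u|^2\|_{H^1}=o(1)$. Hence $\|e\|_{L^2(dx)}=o(1)$, and
$$
\|X_t\|^2+\mathcal U+\int\nu\,dx=\int\left[4|u_x|^2+V(\rho)\right]dx=E+o(1). \tag{23}
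$$
For small $\varepsilon$ we therefore have $\mathcal U\le E_0:=E+\Lambda/2$ and $\sup\rho>1+\alpha$ throughout $[0,t_1]$.

*Choice of the reference.* Let $X^1$ be the map $X$ for $t=0$ and $\varepsilon=1$, and take $y=e^{\ell\partial_m^2}X^1$. Since $X^1_m-1\in L^2$, we have $X^1-y\in L^2$. Moreover $y_m-1\to0$ in $H^3$ as $\ell\to\infty$, and so $\beta\to0$. We can thus make $\beta$ as small as we wish with a reference that is independent of $t$, $t_1$ and $\varepsilon$.

At $t=0$ we have $\partial_\varepsilon X=-\rho_x/\rho$, and $\nu\ge0$ gives
$$
\|\partial_\varepsilon X\|^2+\|X_t\|^2\le4\int|\partial_xu_0|^2dx .
$$
Consequently $\|Y(0)\|$ and $\|Y_t(0)\|$ are bounded uniformly in $\varepsilon$. By (22), $Y$ is $C^2$ in time with values in $L^2(dm)$. Once $\ell$ is fixed, there is a constant $K$, independent of $\varepsilon$ and $t_1$, such that
$$
\mathcal D(0)\le K,\qquad |\mathcal D_t(0)|\le K. \tag{24}
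$$

*The differential inequality.* A projection onto a closed convex set satisfies
$$
\langle\Pi Y_1-\Pi Y_2,\,Y_1-Y_2\rangle\ge\|\Pi Y_1-\Pi Y_2\|^2 .
$$
Hence $t\mapsto\Pi_\sigma Y$ is Lipschitz with values in $L^2(d\sigma\,dm)$, and for almost every $t$
$$
\int_0^{4/5}\langle\partial_t\Pi_\sigma Y,Y_t\rangle\,d\sigma\ \ge\ \mathcal K:=\int_0^{4/5}\|\partial_t\Pi_\sigma Y\|^2d\sigma .
$$
We differentiate the Lipschitz function $\mathcal D_t=-\langle\phi,X_t\rangle$. Using (9), (12) and (22), we obtain
$$
\mathcal D_{tt}\ge2c\,\mathcal K-\|X_t\|^2-\mathcal U+\mathcal R-\int\Big(1-\frac rn\Big)(\nu+e)\,dx .
$$
Here $|1-r/n|\le1$, and $1-r/n=2w/3$ outside $S$. Since $dx=dy/n$, (19) gives $\int(1-r/n)^2dx\le CR$. Using $\nu\ge0$, (23) and Lemma 4, we find
$$
\mathcal D_{tt}\ge2c\,\mathcal K+R-E-\big(C\beta+o(1)\big)(1+R).
$$
We fix $\ell$ so large that $\beta\le\beta_0$, $C\beta\le1/2$ and $C\beta(1+E_*)\le\Lambda/4$. Then $R\ge E_*$ by Lemma 4, and for small $\varepsilon$
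$$
\mathcal D_{tt}\ge2c\,\mathcal K+\Lambda/2\qquad\text{almost everywhere on }[0,t_1]. \tag{25}
$$

*Bound on the lifespan.* By (10) and the Cauchy–Schwarz inequality, $\mathcal D\ge0$ and $\mathcal D_t^2\le2\mathcal D\,\mathcal K$. Thus (25) gives $\mathcal D\mathcal D_{tt}\ge c\,\mathcal D_t^2$.

Let $t_0=2(K+1)/\Lambda$, and suppose that $t_1>t_0$. By (24) and (25), $\mathcal D_t\ge1$ on $[t_0,t_1]$. By convexity, $\mathcal D(t_0)\le K+t_0\mathcal D_t(t_0)$. The nonnegative ratio $\mathcal D/\mathcal D_t$ is therefore at most $K+t_0$ at $t_0$. On $[t_0,t_1]$ it satisfies
$$
\Big(\frac{\mathcal D}{\mathcal D_t}\Big)_t=1-\frac{\mathcal D\mathcal D_{tt}}{\mathcal D_t^2}\le-\frac1{24}.
$$
Hence $t_1\le t_0+24(K+t_0)$. This bound is independent of $t_1$, so $t_+<\infty$. Applying the result to $\bar u(-t,x)$ gives $t_->-\infty$, and the theorem is proved. ∎

## V. CONCLUSIONS

On every modulationally stable background, the standing bright soliton of Eq. (1) is the exact threshold for collapse at energies below its own. Every such field with a lower peak exists for all times, and every such field with a higher peak collapses in finite time. The known orbital instability of this soliton is thereby strengthened to instability by collapse. In particular this holds for the standing bright solitons of Ref. [2], for all $\mu>1$.

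The result concerns the envelope equation (1). In the plasma problem it means that the field leaves, in finite time, the weakly relativistic regime in which that equation was derived. The dynamics at energies $E\ge E_*$ and the rate of collapse are not addressed here.

## REFERENCES

[1] Yu. S. Kivshar, V. V. Afanasjev and A. W. Snyder, Opt. Commun. **126**, 348 (1996).

[2] P. K. Shukla, R. Fedele, M. Onorato and N. L. Tsintsadze, *Envelope solitons induced by high-order effects of light-plasma interaction*, arXiv preprint (July 2002).

[3] I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996).

[4] Z. Lin, Adv. Differential Equations **7**, 897 (2002).

[5] A. de Bouard, SIAM J. Math. Anal. **26**, 566 (1995).

[6] D. Chiron, Anal. PDE **6**, 1327 (2013).

[7] M. Crosta, A. Fratalocchi and S. Trillo, *Bistability and instability of dark-antidark solitons in the cubic-quintic nonlinear Schrödinger equation*, arXiv:1111.1872.

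[8] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977).

[9] H. Berestycki and T. Cazenave, C. R. Acad. Sci. Paris Sér. I **293**, 489 (1981).

[10] T. Ogawa and Y. Tsutsumi, Proc. Amer. Math. Soc. **111**, 487 (1991).

[11] B. Yang, *Finite-time blowup for the 3D focusing cubic nonlinear Schrödinger equation*, arXiv:2611.40675.

[12] *Finite-time blowup for focusing nonlinear Schrödinger equations with $0<s_c\le1/2$*, arXiv:2612.14554; *Finite-time blowup for the focusing mass-critical NLS with negative energy*, arXiv:2612.38282.

[13] A. G. Athanassoulis, *Global well-posedness for the focusing Gross-Pitaevskii equation in the one-dimensional Zhidkov space*, arXiv:2611.34274.

[14] L. E. Payne and D. H. Sattinger, Israel J. Math. **22**, 273 (1975).

[15] H. A. Levine, Trans. Amer. Math. Soc. **192**, 1 (1974).

[16] Y. Brenier and E. Grenier, SIAM J. Numer. Anal. **35**, 2317 (1998); L. Natile and G. Savaré, SIAM J. Math. Anal. **41**, 1340 (2009).

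[17] P. E. Zhidkov, *Korteweg–de Vries and Nonlinear Schrödinger Equations: Qualitative Theory*, Lecture Notes in Math. 1756 (Springer, 2001); C. Gallo, Adv. Differential Equations **9**, 509 (2004).
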